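\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{ntheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}_\infty}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Fb}{\overline{\mathbb{F}}_q}
\newcommand{\AT}{\zeta_A^{\mathrm{AT}}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
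\newcommand{\cX}{\mathcal{X}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fk}{\mathfrak{k}}

\title[Anderson--Thakur series at arbitrary centers]{On algebraic independence of Taylor coefficients of Anderson--Thakur series at arbitrary centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the transcendence degree of the field generated by the Taylor coefficients, up to any order, of all Anderson--Thakur series up to any weight and of the series $\Omega$. No condition is imposed on the indices or on $q$. The expansions may be taken at several algebraic centers at once: centers in different Frobenius orbits contribute independently. For centers in $\C$ that need not be algebraic, we prove the corresponding inequality of Schanuel type, which is best possible. This extends a theorem of Matsuzuki, which concerns the center $t=\theta$ and indices with distinct entries divisible neither by $p$ nor by $q-1$.
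\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $q$ be a power of a prime $p$, let $A=\F_q[\theta]$ and $K=\F_q(\theta)$, and let $\C\supset\Kb$ be the completed algebraic closure of $\F_q((1/\theta))$. To an \emph{index} $\bs=(s_1,\dots,s_d)\in\mathbb{Z}_{\ge1}^d$, of \emph{weight} $\wt(\bs)=s_1+\dots+s_d$, Thakur \cite{Th} attached the multiple zeta value (MZV)
\[
\zeta_A(\bs)=\sum_{\substack{a_i\in A\text{ monic}\\ \deg a_1>\dots>\deg a_d}}\frac1{a_1^{s_1}\cdots a_d^{s_d}}.
\]
The relations among these numbers are now well understood. Chang and Yu \cite{CY} settled depth one, and Mishiba \cite{Mi} found algebraically independent families in higher depth. The linear relations were determined in \cite{C14,CCM,IKLNP}. Recently Lai \cite{Lai} proved that the MZV's form a polynomial algebra, and computed the transcendence degree of those of weight at most $w$.

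Up to a factor in $K^\times$, $\zeta_A(\bs)$ is the value at $t=\theta$ of a meromorphic function $\AT(\bs)$ on $\C$, the Anderson--Thakur series \cite{AT90,AT09}. Likewise, the inverse of the Carlitz period is the value of an entire function $\Omega$. The higher Taylor coefficients occur in logarithms of $t$-modules \cite{CGM}, and less is known about them. Maurischat \cite{Mau} proved that those of $\Omega$ at $\theta$ are algebraically independent. Matsuzuki \cite{Mat} proved that they remain so together with those of the $\AT(\bs')$, where $\bs'$ runs over the nonempty subsequences of an index whose entries are distinct and divisible neither by $p$ nor by $q-1$. For $q=2$ there is no such index. Harada and Matsuzuki \cite{HM} added arithmetic gamma values, and pointed out the problem of computing the transcendence degree for general indices. Maurischat and Namoijam \cite{MN} treat hyperderivatives of periods of Anderson modules whose Galois representations have open image.

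All these results concern the single center $t=\theta$, although Chang's criterion \cite{C09} allows one to replace $\theta$ by another algebraic point. We remove both restrictions: we allow all indices, and any finite number of centers, algebraic or not.

\subsection{The statement of the main result}
Call $\xi\in\C$ \emph{regular} if $\xi\notin\Fb$ and $\xi\ne\theta^{q^i}$ for all $i\ge1$. Call $\xi$ and $\xi'$ \emph{equivalent} if $\xi'=\xi^{q^k}$ for some $k\in\mathbb{Z}$. A set $I$ of indices is \emph{closed} if $(s_1,\dots,s_d)\in I$ implies $(s_1,\dots,s_i)\in I$ for $1\le i\le d$. For $I$ finite and closed and $n\ge0$, put
\[
d(I,n)=\trdeg_{\Kb(t)}\Kb(t)\bigl(\partial^{(\nu)}\Omega,\ \partial^{(\nu)}\AT(\bs)\bigm|0\le\nu\le n,\ \bs\in I\bigr),
\]
where $\partial^{(\nu)}$ is the $\nu$-th hyperderivative in $t$.

Put $\kappa_k=\lceil k/q\rceil-1$ if $(q-1)\mid k$, and $\kappa_k=\lceil k/q\rceil$ otherwise. For $e\ge0$ define integers $\lambda_{e,k}$, $\Lambda_e(w)$ and $N_e(w)$ by
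\begin{gather*}
1-\sum_{k\ge1,\ p^e\mid k}\kappa_kx^k=\prod_{k\ge1}(1-x^k)^{\lambda_{e,k}},\\
\Lambda_e(w)=\sum_{b\ge0}\ \sum_{k\le w/p^b}\lambda_{e,k},\qquad N_e(w)=\Lambda_e(w)-\Lambda_{e-1}(w/p),
\end{gather*}
with the convention $\Lambda_{-1}=\Lambda_0$.

\begin{ntheorem}[Theorems \ref{ThmFormula} and \ref{ThmMain}]
Let $I$ be a finite closed set of indices and $n\ge0$. Let $\xi_1,\dots,\xi_m\in\C$ be regular and pairwise inequivalent. Let $\mathcal K$ be the field generated over $\Kb$ by the $\xi_j$ and by the Taylor coefficients of order at most $n$, at each $\xi_j$, of $\Omega$ and of the $\AT(\bs)$ with $\bs\in I$.
\begin{enumerate}
\item We have $\trdeg_{\Kb}\mathcal K\ge m\,d(I,n)$, with equality if the $\xi_j$ lie in $\Kb$.
\item If $I$ consists of all indices of weight at most $w$, then
\begin{equation}\label{formula}
d(I,n)=n+1+\sum_{e\ge0}\bigl(N_e(w)-N_{e+1}(w)\bigr)\Bigl(1+\Bigl\lfloor\frac n{p^e}\Bigr\rfloor\Bigr).
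\end{equation}
\item Fix any total order $\prec$ on $\mathbb{Z}_{\ge1}$. Suppose that every $\bs\in I$ satisfies
\begin{equation}\label{good}
p\nmid s_1,\qquad (q-1)\nmid s_i\ \ (i\ge1),\qquad s_1\prec s_i\ \ (i\ge2).
\end{equation}
Then $d(I,n)=(n+1)(\#I+1)$. Thus, for algebraic centers, all the Taylor coefficients in question are algebraically independent over $\Kb$.
\end{enumerate}
\end{ntheorem}

Matsuzuki's theorem is the case of (3) in which $m=1$, $\xi_1=\theta$, and $I$ consists of the subsequences of one $\prec$-increasing index with entries prime to $p$. For $n=0$, formula \eqref{formula} agrees with Lai's count. In contrast with \cite{Mat,MN}, $d(I,n)$ can be smaller than $(n+1)d(I,0)$. For example, $q=2$ and $w=6$ give
\[
d(I,n)=5n+7+\lfloor n/2\rfloor+\lfloor n/4\rfloor .
\]
For other closed sets $I$ we give no formula, but (1) identifies $d(I,n)$ with the transcendence degree at $\theta$. The hypotheses on the centers are necessary, and the bound in (1) is also attained at transcendental centers (Remark \ref{RemSharp}).

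\subsection{Outline of the paper}
Section \ref{SecTrans} proves a transcendence criterion valid at arbitrary points. We regard $\theta$ as the variable of a Mahler equation, an idea due to Denis \cite{De}; see also \cite{Pe}. At algebraic points the criterion is essentially the analogue of Nishioka's theorem proved by Fernandes \cite{Fe}. Section \ref{SecPeriod} recalls the difference equations of our series. Section \ref{SecOmega} treats nested sums and the Taylor coefficients of $\Omega$. In Section \ref{SecProof} we separate the centers, compute $d(I,n)$, and prove the theorem. As in \cite{Mat}, the higher derivatives are controlled by commutators in the Galois groups of prolongations.

\section{Difference equations and transcendence of values}\label{SecTrans}

Throughout, $L\subset\Kb$ is a finite extension of $K$ whose closure in $\C$ is $\F((z))$, where $z\in L$ and $\F\subset L$ is a field with $Q=q^r$ elements. Every finite extension of $K$ lies in such a field. Let $v$ be the valuation of $\C$ with $v(z)=1$.

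The Tate algebra over $\F((z))$ in the variables $\bt=(t_1,\dots,t_m)$ is $\F[\bt]((z))$. We write $f^{(i)}$ for the twist that raises the coefficients of a series in $\bt$ to the power $q^i$. On this algebra the $r$-fold twist is the substitution $\phi\colon z\mapsto z^Q$. For a field $E\supset\F$, a point $\eta\in E^m$ and $f=\sum a_\nu(\bt)z^\nu$, put
\[
f[\eta]=\sum a_\nu(\eta)Z^\nu\in E((Z)),
\]
where $Z$ is a new variable. This formal series must be distinguished from the value $f(\eta)$. The map $f\mapsto f[\eta]$ commutes with $\phi$, which acts $E$-linearly on $E((Z))$ by $Z\mapsto Z^Q$.

\subsection{A criterion at arbitrary points}

\begin{Theorem}\label{ThmCriterion}
Let $f=(f_1,\dots,f_l)^{\mathrm{tr}}$ have entries in $\F[\bt]((z))$ and satisfy $f=B\phi(f)$ with $B\in\operatorname{Mat}_l(L[\bt])$. Then $f$ converges on $\C^m$. Let $\xi\in\C^m$ satisfy $(\phi^k\det B)(\xi)\ne0$ for all $k\ge0$. Suppose that $f_1[\eta],\dots,f_\rho[\eta]$ are algebraically independent over $\C(Z)$ for all $\eta$ in a neighborhood $U$ of $\xi$. Then
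\[
\trdeg_{\Kb}\Kb(\xi,f(\xi))\ge\rho .
\]
\end{Theorem}

Fix a finite subset of $L$ containing $z$ and the coefficients of $B$. Let $L_H$ be the $\F$-span of the products of at most $H$ of its elements. Below, $c$ denotes positive constants that depend only on the fixed data and may change from line to line.

\begin{Lemma}\label{LemDim}
Let $y$ be a finite tuple in $\C$ and $d=\trdeg_KK(y)$. For $H\ge W\ge1$, the values at $y$ of the polynomials of degree at most $W$ with coefficients in $L_H$ form an $\F$-space of dimension at most $cHW^d$. In particular $\dim L_H\le cH$.
\end{Lemma}

\begin{proof}
Choose a transcendence basis $y'$ among $y$, and a basis $(b_i)$ of $L(y)$ over $\F(z,y')$ containing $1$. Let $\Delta\in\F[z,y']$ be a common denominator of the matrices of multiplication by the entries of $y$. For $|\alpha|\le W$, the coordinates of $\Delta^Wy^\alpha$ are polynomials in $z,y'$ of degree at most $cW$. In the same way, after multiplication by a common factor, the elements of $L_H$ have coordinates of degree at most $cH$ in a basis $(b'_j)$ of $L$ over $\F(z)$. The products are therefore combinations of the $b_ib'_j$ whose coefficients have degree at most $c(H+W)$ in $z$ and at most $cW$ in $y'$.
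\end{proof}

The next lemma is a form of the \L ojasiewicz inequality of Ji, Koll\'ar and Shiffman \cite{JKS}, and we follow their method. Note that $v(h(\xi))\ge-c\deg h$ for nonzero $h\in\Fb[\bt]$.

\begin{Lemma}\label{LemLoj}
If polynomials $h_i\in\Fb[\bt]$ of degree at most $\delta$, with $\delta\ge2$, have no common zero in $U$, then $\min_iv(h_i(\xi))\le\delta^c$.
\end{Lemma}

\begin{proof}
Let $Y$ be an irreducible component, of dimension $e$, of the zero set over $\Fb$. Choose a linear map $\pi$ over $\Fb$ that is finite from $Y$ onto $\mathbb A^e$. Only finitely many $\eta\in Y(\C)$ satisfy $\pi(\eta)=\pi(\xi)$, and they lie outside $U$. The residue field of $\C$ is the infinite field $\Fb$, so some linear form $\pi'$ over $\Fb$ satisfies $v(\pi'(\xi-\eta))=\min_jv(\xi_j-\eta_j)\le c$ for all these $\eta$. The hypersurface $(\pi,\pi')(Y)$ has an equation $R$ of degree at most $\deg Y$ that is monic in the last variable. The roots of $R(\pi(\xi),\cdot)$ are the $\pi'(\eta)$. Thus $h_Y=R(\pi,\pi')$ vanishes on $Y$ and $v(h_Y(\xi))\le c\deg Y$.

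By B\'ezout's inequality $\sum_Y\deg Y\le\delta^m$. So $h=\prod_Yh_Y$ has degree at most $\delta^m$, and $v(h(\xi))\le c\delta^m$. By \cite{Ko}, polynomials of degree at most $\delta'$ in $m+1$ variables without a common zero generate $1$ with multipliers of degree at most $\max(3,\delta')^{m+1}$. Applying this to the $h_i$ and $1-t_0h$, we get $h^N=\sum g_ih_i$ with $g_i\in\Fb[\bt]$ and $N,\deg g_i\le\delta^c$. Evaluation at $\xi$ gives the assertion.
\end{proof}

We shall use the following observation twice. Suppose that, in a valued field, $z$ has valuation $1$ and $\gamma_k$ has valuation $TQ^k$ for $a\le k<a+b$, where $T\geq1$ is an integer. Then the products
\begin{equation}\label{products}
z^j\prod_{a\le k<a+b}\gamma_k^{e_k}\qquad(0\le j<TQ^a,\ 0\le e_k<Q)
\end{equation}
have the distinct valuations $0,1,\dots,TQ^{a+b}-1$. Hence they are linearly independent over any trivially valued subfield.

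\begin{proof}[Proof of Theorem \ref{ThmCriterion}]
\emph{Step 1: preparation.} After multiplying $f$ and $B$ by powers of $z$, we may assume that $f$ has entries in $\F[\bt][[z]]$. The equation expresses the coefficient of $z^\nu$ in $f$ through those of $z^{\nu'}$ with $Q\nu'\le\nu+c$, with multipliers of bounded degree. So this coefficient has degree at most $c\log(\nu+2)$, and $f$ is entire. Shrinking $U$, we may assume that $(\det B)[\eta]\ne0$ on $U$.

Let $D$ be a large integer. By a \emph{monomial} we mean a monomial in $z,f_1,\dots,f_\rho$ of degree at most $D$. Its coefficient of $z^\nu$ has degree at most $cD\log(\nu+2)$. Put $\Delta_N=\prod_{0\le k<N}\phi^k(\det B)$ for $N\ge1$. Cramer's rule, applied to $f=B\phi(B)\cdots\phi^{k-1}(B)\phi^k(f)$, gives:
\begin{itemize}
\item[$(*)$] If $0\le k\le N$ and $M$ is a monomial, then $\Delta_N^D\phi^k(M)$ is a polynomial of degree at most $D$ in $f$ and at most $cDN$ in $\bt$, with coefficients in $L_{cDQ^N}$.
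\end{itemize}

\emph{Step 2: a zero estimate.} Let $\eta\in U$, and let $P\ne0$ be a polynomial over $\C$ of degree at most $D$. We claim that the nonzero series $g=P(Z,f_1[\eta],\dots,f_\rho[\eta])$ has order $T<D^{l+2}$. Suppose not. Form the products \eqref{products} in $\C((Z))$, valued by $\ord_Z$, with $a=0$, $b=\lceil\log_QT\rceil$ and $\gamma_k=\phi^k(g)$. Multiply them by $\Delta_b[\eta]^{DQb}$. By $(*)$ they become polynomials in $f[\eta]$ of degree at most $DQb$, with coefficients in the $\C$-span of the image of $L_H$, where $H=cDbQ^b$. Hence $TQ^b\le cH(Db)^l$, so $T\le c(D\log T)^{l+1}$ with $c$ independent of $\eta$. For large $D$ this contradicts $T\ge D^{l+2}$.

\emph{Step 3: a coefficient that is not too small.} Let $\mathsf M(\bt)$ be the matrix whose columns list the first $D^{l+2}$ coefficients of the monomials. Its entries have degree at most $\delta=\lceil cD\log D\rceil$. By Step 2, $\mathsf M(\eta)$ is injective for every $\eta\in U$. By Lemma \ref{LemLoj}, some maximal minor of $\mathsf M(\xi)$ has valuation at most $D^c$. For $P$ as above, write
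\[
P(Z,f_1[\xi],\dots,f_\rho[\xi])=\sum_{\nu\ge0}g_\nu Z^\nu,
\]
and let $v(P)$ be the least valuation of a coefficient of $P$. By Cramer's rule there is $\nu_1<D^{l+2}$ with $v(g_{\nu_1})\le v(P)+D^c$. Therefore
\begin{equation}\label{mu}
\mu_\nu:=v(g_\nu/g_{\nu_1})\ge-D^c-cD\log(\nu+2)\qquad(\nu\ge0).
\end{equation}

\emph{Step 4: the auxiliary polynomial.} Let $\mathcal P_\delta$ be the space of values at $\xi$ of the polynomials in $\F[\bt]$ of degree at most $\delta$. Its dimension is eventually a polynomial in $\delta$, so $\dim\mathcal P_{2\delta}\le c\dim\mathcal P_\delta$. If $P$ has coefficients in $\mathcal P_\delta$, then $g_\nu\in\mathcal P_{2\delta}$ for $\nu<D^{l+2}$. Linear algebra over $\F$ thus gives such a $P\ne0$ with $g_\nu=0$ for all $\nu<D^{\rho+1}/c$. Fix this $P$.

\emph{Step 5: a dominant term.} Put $b=\lceil\log_QD^{l+2}\rceil$. By \eqref{mu} there is an integer $a_0$ with $2\le a_0\le c\log D$ such that $\mu_\nu\ge-Q^{a_0-2}\max(1,\nu-\nu_1)$ for all $\nu$. Consider the intervals
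\[
[Q^{a-2},Q^{a+2b}],\qquad a=a_0+i(2b+3),\quad0\le i<J .
\]
Suppose that each contains some $\mu_\nu$ with $\nu\le\nu_1$. Each of these $J$ positive numbers is at least twice the preceding one, so their subset sums are distinct. Choose for each interval either the corresponding $g_\nu$ or $g_{\nu_1}$, and multiply. This gives $2^J$ elements of $\mathcal P_{2J\delta}$ with distinct valuations, so $2^J\le(2J\delta+1)^m$. That fails when $J$ is a large multiple of $\log D$. Hence there is $a$ with $a_0\le a\le c\log^2D$ such that no $\mu_\nu$ with $\nu\le\nu_1$ lies in $[Q^{a-2},Q^{a+2b}]$.

Let $T$ be the least $\nu$ with $\mu_\nu<Q^{a-2}$. Then $D^{\rho+1}/c\le T\le\nu_1<Q^b$. Let $a\le k<a+b$. For $\nu<T$ we have $\mu_\nu>Q^{a+2b}>\mu_T+TQ^k$. For $\nu>T$ we have
\[
\mu_\nu-\mu_T+(\nu-T)Q^k>(\nu-T)(Q^a-2Q^{a-2})>0 .
\]
So the term $\nu=T$ strictly dominates in
\[
\gamma_k:=g_T^{-1}\sum_\nu g_\nu z^{\nu Q^k}=g_T^{-1}P\bigl(z^{Q^k},(\phi^kf_1)(\xi),\dots,(\phi^kf_\rho)(\xi)\bigr),
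\]
and $v(\gamma_k)=TQ^k$.

\emph{Step 6: conclusion.} Put $N=a+b$. The $TQ^N$ products \eqref{products} are linearly independent over $\F$. Multiply them by $(g_T\Delta_N(\xi)^D)^{Qb}\ne0$. By $(*)$ they become polynomials in $(\xi,f(\xi))$ of degree at most $W=cD\log^3D$, with coefficients in $L_{WQ^N}$. If $d$ is the transcendence degree in the theorem, Lemma \ref{LemDim} gives $TQ^N\le cQ^NW^{d+1}$. Thus $D^{\rho+1}\le c(D\log^3D)^{d+1}$ for all large $D$, and $d\ge\rho$.
\end{proof}

\subsection{Papanikolas' theory}
Let $F=\F_q(t)$, and let $\mathbb L$ be the fraction field of the Tate algebra in $t$ over $\C$. We use $t$-motivic Galois groups in the following form.

\begin{Theorem}[{\cite[\S\S4.2--4.3]{Pa}}]\label{ThmPap}
Let $G$ be a linear algebraic group over $F$, and let $\Theta\in G(\mathbb L)$ satisfy $\Theta=\Theta^{(1)}B$ with $B\in G(\Kb(t))$. Let $\Sigma$ be the $\Kb(t)$-algebra generated by the coordinates of $\Theta$. There is a smooth, geometrically connected closed subgroup $\Gamma_\Theta\subset G$ of dimension $\trdeg_{\Kb(t)}\Sigma$ with the following properties. Each $\gamma\in\Gamma_\Theta(\overline F)$ induces an automorphism $\Theta\mapsto\gamma\Theta$ of $\overline F\otimes_F\Sigma$ over $\overline F\otimes_F\Kb(t)$. Each homomorphism $\pi\colon G\to G'$ maps $\Gamma_\Theta$ onto $\Gamma_{\pi(\Theta)}$.
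\end{Theorem}

Here $\Psi=\Theta^{-1}$, in a faithful representation of $G$, is a rigid analytic trivialization. The group $\Gamma_\Theta$ is the smallest closed subscheme containing $(\Psi\otimes1)^{-1}(1\otimes\Psi)$, and the last property follows from this description.

\section{Period interpretations}\label{SecPeriod}

\subsection{Carlitz multiple polylogarithms and Anderson--Thakur series}
From now on $L$ contains a fixed root $(-\theta)^{1/(q-1)}$. Put
\[
\Omega=(-\theta)^{-q/(q-1)}\prod_{i\ge1}\bigl(1-t/\theta^{q^i}\bigr),\qquad\text{so that}\quad\Omega=(t-\theta^q)\Omega^{(1)}.
\]
Let $\bs$ be an index, and let $\bu\in\Kb[t]^d$ have Gauss norms $\|u_i\|<|\theta|^{s_iq/(q-1)}$. The $t$-motivic Carlitz multiple polylogarithm $\cL_{\bu,\bs}$ of \cite{C14} is given by
\begin{equation}\label{CMPL}
\Omega^{\wt(\bs)}\cL_{\bu,\bs}=\sum_{i_1>\dots>i_d\ge0}(u_1\Omega^{s_1})^{(i_1)}\cdots(u_d\Omega^{s_d})^{(i_d)}.
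\end{equation}
We take $L$ to contain the coefficients of the $u_i$. Then $u_i\Omega^{s_i}\in z\F[t][[z]]$.

Define $h_s\in F[\theta^q]$ by
\[
\sum_{s\ge1}h_sx^{s-1}=\Biggl(1-\sum_{i\ge0}\frac{\prod_{j=1}^i(t^{q^i}-\theta^{q^j})}{\prod_{j=0}^{i-1}(t^{q^i}-t^{q^j})}x^{q^i}\Biggr)^{-1}.
\]
The degree of $h_s$ in $\theta^q$ is less than $s/(q-1)$. The Anderson--Thakur polynomial $H_{s-1}\in A[t]$ is $h_s$ multiplied by a Carlitz factorial, a nonzero element of $\F_q[t]$. By definition, $\AT(\bs)=\cL_{\bu,\bs}$ with $u_i=H_{s_i-1}$. By \cite{AT90,AT09},
\begin{equation}\label{interp}
(h_s\Omega^s)^{(i)}(\theta)=\Omega(\theta)^s\sum_{a\text{ monic},\ \deg a=i}a^{-s}\qquad(i\ge0).
\end{equation}
It follows that $h_{ps}-h_s^p$, as a polynomial in $\theta$ over $F$, vanishes at every $t^{q^i}$. Hence $h_{ps}=h_s^p$.

\subsection{Hyperderivatives and prolongations}
The hyperderivatives are defined by $f(t+\epsilon)=\sum_\nu\partial^{(\nu)}f\cdot\epsilon^\nu$. They act coefficientwise on $\F(t)((z))$ and commute with twisting. The $\nu$-th Taylor coefficient of $f$ at $\xi$ is $(\partial^{(\nu)}f)(\xi)$.

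We call a set $I$ of pairs $(\bu,\bs)$ \emph{closed} if, with each pair of depth $d\ge2$, it contains the pair $(\bu',\bs')$ obtained by deleting the last entries. For $I$ finite and closed, let $\mathcal T(I,n)$ be the family of hyperderivatives of order at most $n$ of $\Omega$ and of the $\cL_{\bu,\bs}$ with $(\bu,\bs)\in I$. Let $d(I,n)$ be its transcendence degree over $\Kb(t)$. For $u_i=H_{s_i-1}$ these are the notions of the introduction.

\begin{Lemma}\label{LemSystem}
There is a vector $\psi$ over $\F[t]((z))$ whose entries generate the same ring as $\mathcal T(I,n)$ over $\F_p[\Omega^{-1}]$, and which satisfies $\psi=\Phi\psi^{(1)}$ for a matrix $\Phi$ over $L[t]$ whose determinant is a power of $t-\theta^q$.
\end{Lemma}

\begin{proof}
Separating the terms with $i_d=0$ in \eqref{CMPL} gives
\[
\cL_{\bu,\bs}=(t-\theta^q)^{-\wt(\bs)}\cL_{\bu,\bs}^{(1)}+u_d(t-\theta^q)^{-\wt(\bs')}\cL_{\bu',\bs'}^{(1)},
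\]
with $\cL_\emptyset=1$. Let $W$ exceed all the weights. Then $\Omega$, $\Omega^W$ and the $\Omega^W\cL_{\bu,\bs}$ satisfy a triangular system of the required form. Replace $t$ by $t+\epsilon$ and take the coefficients of $1,\epsilon,\dots,\epsilon^n$. This is Maurischat's prolongation \cite{Mau}, and it gives $\psi$ and a block triangular $\Phi$.
\end{proof}

By Theorem \ref{ThmCriterion}, $\psi$ is entire. So the $\cL_{\bu,\bs}$ are meromorphic, with poles only among the $\theta^{q^i}$, $i\ge1$.

\section{Nested sums and Taylor coefficients of the power series $\Omega$}\label{SecOmega}

Let $E\supset\F$ be an algebraically closed field. The fixed field of $\phi$ on $E((Z))$ is $E$. For series $x_i$ of positive order, put
\[
S(x_1,\dots,x_d)=\sum_{i_1>\dots>i_d\ge0}\phi^{i_1}(x_1)\cdots\phi^{i_d}(x_d),\qquad S(\emptyset)=1.
\]
We call such tuples \emph{words}. We have
\begin{equation}\label{rec}
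S(\beta,x)=\phi S(\beta,x)+x\,\phi S(\beta).
\end{equation}
The harmonic product formula expresses $S(\alpha)S(\beta)$ as the sum over the shuffles of $\alpha$ and $\beta$, plus shorter sums in which pairs of entries are multiplied. If $y-\phi y$ has positive order, then $y\in E[[Z]]$, and telescoping gives
\begin{equation}\label{parts}
S(\alpha,y-\phi y,\beta)=S(\alpha,\phi(y)\cdot\beta)-S(\alpha\cdot y,\beta).
\end{equation}
Here the dots mean that the adjacent entry is multiplied. If $\beta$ is empty, the first term is $yS(\alpha)$. If $\alpha$ is empty, the second is $y_0S(\beta)$, where $y_0$ is the constant term of $y$.

Let $\cE$ be a field with $E\subset\cE\subset E((Z))$ and $\phi\cE\subset\cE$. The \emph{class} of $x\in\cE$ is its image in the $E$-space $\cE/(1-\phi)\cE$. The next lemma is an analogue of known results on hyperlogarithms and harmonic sums \cite{DDMS,AS}.

\begin{Lemma}\label{LemWords}
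Let $\cX\subset\cE$ be a set of series of positive order with linearly independent classes. Consider products $\prod_iS(\beta_i)$, where the $\beta_i$ are words in $\cX$. A family of such products is linearly independent over $\cE$ whenever the corresponding shuffle products of words are linearly independent over $E$.

In particular, if $\cX=\cX_1\sqcup\dots\sqcup\cX_m$, then the products $S(\beta_1)\cdots S(\beta_m)$, with $\beta_j$ a word in $\cX_j$, are linearly independent over $\cE$.
\end{Lemma}

\begin{proof}
Enlarge $\cX$ so that its classes span those of all elements of positive order. We first show that the $S(\beta)$ are linearly independent. Take a nontrivial relation $\sum c_\beta S(\beta)=0$ whose maximal length $d$ is least, and then with the fewest words of length $d$. Clearly $d\ge1$. Normalize so that one word $(\alpha,x_0)$ of length $d$ has coefficient $1$. Apply \eqref{rec} and subtract the image of the relation under $\phi$:
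\[
\sum_\beta\Bigl(c_\beta-\phi c_\beta+\sum_{x\in\cX}c_{(\beta,x)}x\Bigr)\phi S(\beta)=0 .
\]
The $\phi S(\beta)$ are related to the $S(\beta)$ by a transformation that is unitriangular for length. By minimality, all the brackets vanish. Thus $c_\beta\in E$ for $\beta$ of length $d$. The bracket for $\beta=\alpha$ then gives a nontrivial relation among the classes of $\cX$, a contradiction.

By \eqref{parts} and induction, any nested sum of length $d$ with entries in $\cE$ is an $\cE$-combination of the $S(\beta)$ with $\beta$ a word in $\cX$ of length at most $d$. So the longest part of $\prod_iS(\beta_i)$ in this basis is the shuffle product of the $\beta_i$. This proves the first assertion. For the second, the shuffle product of $\beta_1,\dots,\beta_m$ is a sum of distinct words, each of which determines all the $\beta_j$.
\end{proof}

\begin{Lemma}\label{LemDenom}
Let $\cF\supset E$ be a $\phi$-stable subfield of $E((Z))$. Let $\omega_{j,\nu}\in E((Z))$, for $1\le j\le m$ and $0\le\nu\le n$, be algebraically independent over $\cF$, with
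\[
\phi\omega_{j,\nu}\in c_j\omega_{j,\nu}+\sum_{\nu'<\nu}\cF\omega_{j,\nu'},\qquad c_j\in\cF^\times.
\]
Put $\cR=\cF[\omega_{j,\nu},\omega_{j,0}^{-1}]$. If $y\in\operatorname{Frac}\cR$ and $y-\phi y\in\cR$, then $y\in\cR$.
\end{Lemma}

\begin{proof}
Let $R$ be the reduced denominator of $y$, chosen as a polynomial divisible by no $\omega_{j,0}$. On polynomials, $\phi$ is an extension of scalars followed by an invertible linear substitution, so it preserves coprimality. Hence $\phi R=cR$ with $c\in\cF^\times$. Order the monomials lexicographically, with $\omega_{j,\nu}$ increasing in $\nu$. Suppose the leading term of $R$ has coefficient $b$, and degree $e_j$ in the $j$-th group of variables. Then $\phi(b)\prod c_j^{e_j}=cb$. So $R'=b\prod\omega_{j,0}^{e_j}$ also satisfies $\phi R'=cR'$. Thus $R/R'\in E$, and $R$ is a unit.
\end{proof}

Let $\xi_1,\dots,\xi_m\in E\setminus\Fb$ be pairwise inequivalent. The map $f\mapsto f[\xi_j]$ extends to an embedding of $\F(t)((z))$ in $E((Z))$. It takes families that are algebraically independent over $L(t)$ to families that are algebraically independent over $E(Z)$, because a relation over $E[Z]$ is a solution of a linear system with coefficients in $\F(\xi_j)$.

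From now on $\cF$ is the compositum of $E$ and the image of $L$, a finite extension of $E(Z)$. Let $X$ be the image of $\theta$, and put $\omega_{j,\nu}=(\partial^{(\nu)}\Omega)[\xi_j]$. The series $\omega_j(\epsilon)=\sum_\nu\omega_{j,\nu}\epsilon^\nu$ satisfies
\begin{equation}\label{omegaeq}
\omega_j(\epsilon)=\prod_{i=1}^r\bigl(\xi_j+\epsilon-X^{q^i}\bigr)\cdot\phi\,\omega_j(\epsilon).
\end{equation}

\begin{Proposition}\label{PropOmega}
The $\omega_{j,\nu}$ are algebraically independent over $\cF$.
\end{Proposition}

\begin{proof}
We work in $E((1/X))$ with the operator $\tau\colon X\mapsto X^q$, to which the two lemmas also apply. Up to a factor in $\cF^\times$, $\omega_{j,0}$ is $P_j=\prod_{i\ge1}(1-\xi_j/X^{q^i})$.

Suppose that the $P_j$ are algebraically dependent over $E(X)$. Compare a shortest linear relation among their monomials with its image under $\tau$. This gives $g\in E(X)^\times$ and integers $e_j$, not all zero, with $g/\tau g=\prod_j(1-\xi_j/X^q)^{e_j}$. The homomorphism
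\[
E(X)^\times\to\mathbb Q,\qquad g\mapsto\sum_{k\in\mathbb Z}q^k\ord_{X=\xi_j^{q^k}}(g)
\]
is $\tau$-invariant. It sends $1-\xi_i/X^q$ to $1$ if $i=j$ and to $0$ otherwise. So all $e_j$ vanish, a contradiction.

Put $\cE=E(X,P_1,\dots,P_m)$ and $y_j=1/(\xi_j-X^q)$. We claim that the classes of the $y_j^k$, $k\ge1$, are linearly independent. Suppose $\sum c_{j,k}y_j^k=g-\tau g$. By Lemma \ref{LemDenom}, $g$ is a Laurent polynomial in the $P_j$. Taking its constant term, we may assume $g\in E(X)$. Suppose that $g$ has poles $\xi_j^{q^k}$, with least exponent $k_0$ and greatest exponent $k_1$. Then $g-\tau g$ has poles for both $k=k_0-1$ and $k=k_1$, whereas the left side has at most one pole in this orbit. So neither side has a pole in the orbit, and all $c_{j,k}$ vanish.

Finally, $\omega_j(\epsilon)/\omega_{j,0}=\prod_{i\ge0}(1+\epsilon\,\tau^iy_j)$. So $\omega_{j,\nu}/\omega_{j,0}$ is the $\nu$-th elementary symmetric function of the $\tau^iy_j$. A nonzero polynomial over $\cE$ in these functions is a nontrivial combination of products of monomial symmetric functions, one for each $j$. Each monomial symmetric function is the sum of the $S(y_j^{k_1},\dots,y_j^{k_d})$ over the distinct rearrangements of a partition. By Lemma \ref{LemWords} the combination is nonzero.
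\end{proof}

\section{Taylor coefficients of Anderson--Thakur series}\label{SecProof}

\subsection{Separation of the centers}

\begin{Proposition}\label{PropCenters}
Let $f_1,\dots,f_d$ lie in the ring generated by $\mathcal T(I,n)$ and $\Omega^{-1}$, and be algebraically independent over $\Kb(t)$. If $\xi_1,\dots,\xi_m\in E\setminus\Fb$ are pairwise inequivalent, then the $md$ series $f_i[\xi_j]$ are algebraically independent over $E(Z)$.
\end{Proposition}

\begin{proof}
Put $\cR_j=\cF[\omega_{j,0}^{\pm1},\omega_{j,1},\dots,\omega_{j,n}]$. By Proposition \ref{PropOmega}, these rings generate their tensor product $\cR$ over $\cF$. It is graded by $\mathbb Z^m$, where $\omega_{j,\nu}$ has the $j$-th unit vector as its degree. By \eqref{omegaeq}, $\phi$ preserves the grading. We take classes in $\cE=\operatorname{Frac}\cR$. By Lemma \ref{LemDenom}, any relation among classes of homogeneous elements splits into homogeneous relations.

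Let $\mathcal N_j$ be the set of homogeneous elements of $\cR_j$ of positive degree and positive order. Let $\cB_j$ be the $\cR_j$-span of the nested sums with entries in $\mathcal N_j$. It is a ring, by the harmonic product formula. We show that $\cB_1\otimes_\cF\dots\otimes_\cF\cB_m\to E((Z))$ is injective.

Choose $\cX_j\subset\mathcal N_j$ whose classes form a basis of the span of the classes of $\mathcal N_j$. Different $j$ give different degrees, so $\bigsqcup\cX_j$ has independent classes. Each $x\in\mathcal N_j$ is an $E$-combination of elements of $\cX_j$ plus $y-\phi y$, where $y\in\cR$ and all terms have the degree of $x$.

We claim that $y\in\cR_j$. For $i\ne j$ and $a\in(E[\epsilon]/\epsilon^{n+1})^\times$, the substitution $\omega_i(\epsilon)\mapsto a\,\omega_i(\epsilon)$ defines a graded automorphism $\gamma$ of $\cR$. It fixes $\cR_j$, and it commutes with $\phi$ by \eqref{omegaeq}. So $\gamma y-y$ is $\phi$-invariant of nonzero degree, and hence vanishes. As $a$ is arbitrary, $y$ does not involve the $\omega_{i,\nu}$. This proves the claim.

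By \eqref{parts} and induction on length, $\cB_j$ is therefore spanned over $\cR_j$ by the $S(\beta)$ with $\beta$ a word in $\cX_j$. Lemma \ref{LemWords} now gives the injectivity.

It remains to show that $f_i[\xi_j]\in\cB_j$. In \eqref{CMPL}, write $i_k=ra_k+b_k$ with $0\le b_k<r$, and group the factors with equal $a_k$. This expresses \eqref{CMPL} as a finite sum of nested sums for $\phi$. Their entries have positive order and the form $u\Omega^s$, with $u\in L(t)$ and $s\ge1$. The hyperderivatives of order at most $n$ of such an entry are mapped into $\mathcal N_j$. The Leibniz rule completes the proof.
\end{proof}

\subsection{The $t$-motivic Galois groups of prolongations}
In this subsection and the next we assume $\F=\F_q$, and take $E=\overline F$, $m=1$ and $\xi_1=t$. Thus we may write $Z=z$, $X=\theta$ and $\phi f=f^{(1)}$. Classes are taken in $\cE=\cF(\Omega)$. A \emph{letter of weight} $k\ge1$ is a series $u\Omega^k$ of positive order with $u\in F\cdot L[t]$. As before, relations among classes of letters split according to weight. For a word $\beta$, let $\beta^{[p]}$ be obtained by raising every letter to the $p$-th power. Then $S(\beta)^p=S(\beta^{[p]})$.

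A \emph{Lyndon word} in a totally ordered alphabet is a nonempty word that is lexicographically smaller than its proper nonempty suffixes. We call a word \emph{basic} if it is the concatenation $\{\ell\}^{p^b}$ of $p^b$ copies of a Lyndon word $\ell$, with $b\ge0$. We use two standard facts.
\begin{itemize}
\item[(L1)] In characteristic $p$, the shuffle products of basic words, each repeated fewer than $p$ times, form a basis of the shuffle algebra \cite[\S3]{Ra}.
\item[(L2)] For a Lyndon word $\ell$, some iterated commutator $P_\ell$ of its letters equals $\ell$ plus a combination of larger words of the same length \cite[Theorem 5.1]{Re}.
\end{itemize}

\begin{Proposition}\label{PropJets}
Let $\cX_0$ be a totally ordered set of letters of weights prime to $p$. Order $\cX^*=\{x^{p^i}\mid x\in\cX_0,\ i\ge0\}$ first by $i$ and then by $x$, and suppose that its classes are linearly independent. Let $\beta$ run over the basic words in $\cX^*$ that contain a letter of $\cX_0$. Then $\Omega$, the $S(\beta)$, and all their hyperderivatives are algebraically independent over $\Kb(t)$.
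\end{Proposition}

\begin{proof}
The words $\beta^{[p^i]}$ are distinct basic words. Write the exponents of a monomial in the $S(\beta)$ in base $p$. Then (L1) and Lemma \ref{LemWords} show that the $S(\beta)$ are algebraically independent over $\cE$. This settles order zero. Fix a finite set $J$ of the words $\beta$, and $n\ge1$. We show that $\partial^{(n)}\Omega$ and the $\partial^{(n)}S(\beta)$, $\beta\in J$, are algebraically independent over the derivatives of lower order.

\emph{The groups.} Choose a finite set $\mathcal W\supset J$ of words in $\cX^*$ that is stable under taking consecutive subwords, and contains $x\in\cX_0$ whenever it contains some $x^{p^i}$. Let $\fA$ be the algebra with basis $(e_\alpha)_{\alpha\in\mathcal W}$, in which $e_\alpha e_{\alpha'}$ is $e_{\alpha\alpha'}$ if $\alpha\alpha'\in\mathcal W$ and $0$ otherwise. Let $\fA_{\ge d}$ be the span of the words of length at least $d$. Put
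\[
G=(1+\fA_{\ge1})\rtimes\mathbb G_m,
\]
a group over $\F_q$, where $a\in\mathbb G_m$ multiplies $e_\alpha$ by $a^{\wt(\alpha)}$. Over $E$ we have $\Lie G=\fA_{\ge1}\oplus EY$, with $[Y,e_\alpha]=\wt(\alpha)e_\alpha$ and $Y^p=Y$.

Put $\mathbf S=\sum S(\alpha)e_\alpha$ and $\Theta=(\mathbf S,\Omega)\in G(\mathbb L)$. Write the letters as $x=u_x\Omega^{\wt(x)}$. By \eqref{rec},
\[
\Theta=\Theta^{(1)}\cdot(1,t-\theta^q)\cdot\Bigl(1+\sum_xu_xe_x,1\Bigr).
\]
Let $G_n$ be the group with $G_n(R)=G(R[\epsilon])$, where $\epsilon^{n+1}=0$. Theorem \ref{ThmPap} applies to $\Theta$ and to $\Theta(t+\epsilon)\in G_n(\mathbb L)$. Let $\Gamma\subset G(E)$ and $\Gamma_n\subset G_n(E)$ be the resulting groups of $E$-points. Then $\Gamma_n$ maps onto $\Gamma$. By Proposition \ref{PropOmega} it also maps onto $E[\epsilon]^\times$.

\emph{The kernel of truncation.} A maximal torus of $\Gamma_n$ is therefore nontrivial, so it has the form $h\mathbb G_mh^{-1}$ with $h\in G_n(E)$. Its centralizer in $G_n(E)$ is $hE[\epsilon]^\times h^{-1}$, because nonempty words have positive weight. Its centralizer in $\Gamma_n$ maps onto $E[\epsilon]^\times$, because a surjection of connected groups maps Cartan subgroups onto Cartan subgroups \cite[11.14]{Bo}. Hence $hE[\epsilon]^\times h^{-1}\subset\Gamma_n$.

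Identify the kernel of $G_n\to G_{n-1}$ with $1+\epsilon^n\Lie G$, and put $Y'=\Ad(h|_{\epsilon=0})Y\in\Lie\Gamma$. We have shown that $1+\epsilon^nEY'\subset\Gamma_n$. By conjugation,
\[
1+\epsilon^n\fk\subset\Gamma_n,\qquad\text{where $\fk$ is the $E$-span of }\Ad(\Gamma)Y'.
\]
The space $\fk$ is an ideal of $\Lie\Gamma$, spanned by elements equal to their own $p$-th powers. By Jacobson's formula it is closed under $p$-th powers.

\emph{Elements of $\fk$.} For $(g,1)\in\Gamma$, let $\sum c_xe_x$ be the part of $g$ of length one. By the case of order zero and Theorem \ref{ThmPap}, the $c_x$ with $x\in\cX_0\cap\mathcal W$ take arbitrary values. Moreover $c_{x^{p^i}}=c_x^{p^i}$, since $(g,1)$ sends $S(x)$ to $S(x)+c_x$. So these parts span the space of all the $e_x$.

Let $\fk_d$ be the space of length $d$ parts of the elements of $\fk\cap\fA_{\ge d}$. The element $\Ad(g)Y'-Y'$ lies in $\fA_{\ge1}$, and its part of length one is $-\sum\wt(x)c_xe_x$. Hence $e_x\in\fk_1$ for $x\in\cX_0\cap\mathcal W$. Applying $\Ad(g)-1$ to $\fk\cap\fA_{\ge d}$ gives $[e_x,\fk_d]\subset\fk_{d+1}$ for every letter $x\in\mathcal W$. Also, $p$-th powers of elements of $\fk_d$ lie in $\fk_{pd}$. So for $\beta=\{\ell\}^{p^b}\in J$, of length $d$, the space $\fk_d$ contains $P_\ell^{p^b}$. By (L2) we obtain $A_\beta\in\fk$ equal to $e_\beta$ plus a combination of words that are longer, or of the same length and larger.

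\emph{Conclusion.} The element $1+\epsilon^n(cY'+\sum c_\beta A_\beta)$ fixes all derivatives of order less than $n$. It translates the vector $(\partial^{(n)}\Omega,(\partial^{(n)}S(\beta))_{\beta\in J})$ by a linear function of $(c,(c_\beta))$. Here $Y'$ adds $\Omega$ to $\partial^{(n)}\Omega$, while $A_\beta$ fixes $\partial^{(n)}\Omega$ and adds $A_\beta\mathbf S$ to $\partial^{(n)}\mathbf S$. So the linear function has a triangular matrix with diagonal $\Omega,1,\dots,1$. A polynomial over the lower derivatives that vanishes at our vector vanishes at all these translates. Since $E$ is infinite and the matrix is invertible, the polynomial is zero.
\end{proof}

\subsection{Determination of the transcendence degrees}
Fix $w\ge1$ and a power $p^c\ge w$. Take $L=\F_q(z)$ with $z^{p^c}=(-\theta)^{-1/(q-1)}$. For $k\ge1$, define $F$-spaces
\begin{align*}
\cA_k&=\bigl\langle\theta^{qi}\Omega^k\bigm|0\le i<k/(q-1)\bigr\rangle,\\
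\mathcal Y_k&=\bigl\langle(t-\theta)^{q\lceil k/q\rceil}\theta^{qi}\Omega^k\bigm|0\le i\le k/(q-1)-\lceil k/q\rceil\bigr\rangle .
\end{align*}
Thus $\cA_k$ consists of the elements of $F[\theta^q]\Omega^k$ of positive order, and it contains $h_k\Omega^k$. If $y\in\mathcal Y_k$, then $y$ and $\phi y$ lie in $F[\theta^q]\Omega^k$ and have nonnegative order, and $y-\phi y\in\cA_k$. The constant term $y_0$ vanishes unless $(q-1)\mid k$.

\begin{Lemma}\label{LemClasses}
An element $x\in E\cA_k$ has class zero if and only if $x\in(1-\phi)E\mathcal Y_k$. The classes of $\cA_k$ span a space of dimension $\kappa_k$. If $x^p$ has class zero, so does $x$.
\end{Lemma}

\begin{proof}
Suppose $x=u\Omega^k=y-\phi y$. By Lemma \ref{LemDenom} we may take $y=g\Omega^k$ with $g\in E(z)$. Then $g=\Omega^{-k}S(x)+y_0\Omega^{-k}$. The first term lies in $E((\theta^{-q}))$, and so does the second if $(q-1)\mid k$. Otherwise the two terms lie in different summands of $E((z))=\bigoplus_iz^iE((\theta^{-q}))$. Both are then rational, which forces $y_0=0$. In either case $g\in E(\theta^q)$.

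Regard $g$ as a function of $\theta$. Then $g(\theta^q)=(t-\theta^q)^k(g-u)$. Comparing the degrees of the denominators shows that $g$ is a polynomial, and the equation then shows that $(t-\theta)^k$ divides $g$. As $g\in E[\theta^q]$, it is divisible by $(t-\theta)^{q\lceil k/q\rceil}$. Since $y$ has nonnegative order, $y\in E\mathcal Y_k$.

The map $1-\phi$ is injective on $E\mathcal Y_k$, so the dimension is
\[
\Bigl\lceil\frac k{q-1}\Bigr\rceil-\Bigl(\Bigl\lfloor\frac k{q-1}\Bigr\rfloor-\Bigl\lceil\frac kq\Bigr\rceil+1\Bigr)=\kappa_k.
\]
The last assertion holds because the elements of $E\mathcal Y_{pk}$ are $p$-th powers in $\cE$.
\end{proof}

By induction on $k$, we can therefore choose a set $\cX$ of monomials $\theta^{qi}\Omega^k$ that is stable under $p$-th powers, and whose $\kappa_k$ elements of weight $k$ form a basis of $\cA_k/(1-\phi)\mathcal Y_k$. Write each $x\in\cX$ of weight at most $w$ as $x_0^{p^e}$, with $x_0$ a letter of weight prime to $p$. This is possible by the choice of $L$. Let $\cX_0$ be the set of these $x_0$, ordered arbitrarily.

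The resulting alphabet $\cX^*$ has independent classes, since its $p^c$-th powers lie in $\cX$. It contains the letters of $\cX$ of weight at most $w$, which are thereby ordered. Let $J_w$ be the set of basic words in $\cX$ of weight at most $w$ that are not of the form $\alpha^{[p]}$ with $\alpha$ a word in $\cX$.

\begin{Lemma}\label{LemSpan}
The $\AT(\bs)$ with $\wt(\bs)\le w$ generate the same algebra over $K(t)[\Omega^{\pm1}]$ as the $S(\beta)$ with $\beta\in J_w$.
\end{Lemma}

\begin{proof}
Consider a nested sum of length $d$ with entries in the spaces $\cA_{k_i}$, of total weight $k$. By \eqref{parts} and induction, it is a $K(t)$-combination of series
\begin{equation}\label{normal}
\Omega^jS(\beta),\qquad j\ge0,\quad k-j-\wt(\beta)\in(q-1)\mathbb Z_{\ge0},
\end{equation}
where $\beta$ is a word in $\cX$ of length at most $d$. Hence $1$ and the $\AT(\bs)$ of weight at most $w$ lie in the $K(t)$-span $V$ of the $\Omega^{-k}S(\beta)$ with $k\le w$ and $k-\wt(\beta)\in(q-1)\mathbb Z_{\ge0}$. The number $d_k$ of such $\beta$ for a given $k$ satisfies
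\[
\sum_{k\geq0}d_kx^k=\frac1{(1-x^{q-1})(1-\sum_{k\ge1}\kappa_kx^k)}=\frac{1-x^q}{1-x-\dots-x^q}.
\]
By \cite{CCM,IKLNP}, the coefficient of $x^k$ on the right is the dimension of the $K$-span of the MZV's of weight $k$. By \cite{C14}, these spans form a direct sum. Specialization at $t=\theta$ thus shows that $1$ and the $\AT(\bs)$ span a space of dimension at least $\sum_{k\le w}d_k$. So they span $V$, and the first algebra is generated by all $S(\beta)$ with $\wt(\beta)\le w$.

By (L1) and the harmonic product formula, each such $S(\beta)$ is a polynomial in the sums of basic words of weight at most $w$, plus shorter nested sums of weight $\wt(\beta)$. By \eqref{normal} and induction on length, the basic words suffice. Those of the form $\alpha^{[p]}$ can be omitted, since $\alpha$ is then basic and $S(\alpha^{[p]})=S(\alpha)^p$.
\end{proof}

\begin{Theorem}\label{ThmFormula}
If $I$ is the set of all indices of weight at most $w$, then $d(I,n)$ is given by \eqref{formula}. If $I$ is a finite closed set of indices satisfying \eqref{good}, then $d(I,n)=(n+1)(\#I+1)$.
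\end{Theorem}

\begin{proof}
Define the \emph{level} of a word as the largest $e$ such that $p^e$ divides the weights of all its letters. A word $\beta\in J_w$ of level $e$ equals $\alpha^{[p^e]}$ for a basic word $\alpha$ in $\cX^*$ containing a letter of $\cX_0$. By the definition of $J_w$, distinct $\beta$ give distinct $\alpha$. Now $\partial^{(\nu)}S(\beta)$ equals $(\partial^{(\nu/p^e)}S(\alpha))^{p^e}$ if $p^e\mid\nu$, and vanishes otherwise. By Lemma \ref{LemSpan} and Proposition \ref{PropJets}, $\beta$ contributes exactly $1+\lfloor n/p^e\rfloor$ to $d(I,n)$, and $\Omega$ contributes $n+1$.

By unique factorization into Lyndon words, $\lambda_{e,k}$ counts the Lyndon words in $\cX$ of weight $k$ and level at least $e$. So $\Lambda_e(w)$ counts the basic words of weight at most $w$ and level at least $e$. Exactly $\Lambda_{e-1}(w/p)$ of them have the form $\alpha^{[p]}$ with $\alpha$ a word in $\cX$. Hence $J_w$ has $N_e(w)$ words of level at least $e$. This proves \eqref{formula}.

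For the second assertion, put $x_s=h_s\Omega^s$, so that $x_{ps}=x_s^p$. If $(q-1)\nmid s$, the class of $x_s$ is nonzero. Otherwise Lemma \ref{LemClasses} would give $S(x_s)\in\mathcal Y_s$, so $S(x_s)$ would vanish at $t=\theta$, contrary to \eqref{interp} and $|\zeta_A(s)|=1$. These classes have distinct weights, so they are independent. Apply Proposition \ref{PropJets} to $\cX_0=\{x_s\mid p\nmid s,\ (q-1)\nmid s\}$, ordered by $\prec$. Under \eqref{good}, the first letter of $(x_{s_1},\dots,x_{s_d})$ lies in $\cX_0$ and is smaller than all the others. So this word is Lyndon. Its nested sum is $\Omega^{\wt(\bs)}\AT(\bs)$ up to a factor in $F^\times$, and the assertion follows.
\end{proof}

\subsection{Transcendence result and some remarks}

\begin{Theorem}\label{ThmMain}
Let $I$ be a finite closed set of pairs $(\bu,\bs)$, for instance a finite closed set of indices, and let $n\ge0$. Let $\xi_1,\dots,\xi_m\in\C$ be regular and pairwise inequivalent. Put
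\[
\mathcal K=\Kb\bigl(\xi_j,\ f(\xi_j)\bigm|1\le j\le m,\ f\in\mathcal T(I,n)\bigr).
\]
Then
\[
m\,d(I,n)\le\trdeg_{\Kb}\mathcal K\le m\,d(I,n)+\trdeg_{\Kb}\Kb(\xi_1,\dots,\xi_m).
\]
\end{Theorem}

\begin{proof}
Put $d=d(I,n)$. Any $d+1$ members of $\mathcal T(I,n)$ satisfy a polynomial relation whose coefficients in $\Kb[t]$ have no common factor. It remains nontrivial at $t=\xi_j$. This gives the upper bound.

For the lower bound, take $\psi$ from Lemma \ref{LemSystem}, and let $f$ be the concatenation of $\psi(t_1),\dots,\psi(t_m)$. Since $\Omega(\xi_j)\ne0$, we have $\mathcal K=\Kb(\xi,f(\xi))$. Iterating the system $r$ times gives $f=B\phi(f)$, where $\det B$ is a product of factors $t_j-\theta^{q^i}$ with $i\ge1$. Hence $(\phi^k\det B)(\xi)\ne0$ for all $k\ge0$.

On the open set $\C\setminus\Fb$, the distance to $\Fb$ is locally constant and differs from $0$ and $1$. It is raised to the $q$-th power by $\eta\mapsto\eta^q$. So for $\eta$ near $\xi$ and $i\ne j$, an equality $\eta_i=\eta_j^{q^k}$ is possible for at most one $k$, which does not depend on $\eta$. It fails at $\xi$, hence near $\xi$. Thus $\xi$ has a neighborhood in which the coordinates of every point lie outside $\Fb$ and are pairwise inequivalent.

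Choose $d$ algebraically independent entries of $\psi$. By Proposition \ref{PropCenters} with $E=\C$, the corresponding $md$ entries of $f[\eta]$ are algebraically independent over $\C(Z)$ throughout this neighborhood. Theorem \ref{ThmCriterion} gives $\trdeg_{\Kb}\mathcal K\ge md$.
\end{proof}

\begin{Remark}\label{RemSharp}
\begin{enumerate}
\item For algebraic centers, the theorem shows that the fields generated by all the Taylor coefficients at the individual centers are algebraically disjoint over $\Kb$. As $\Kb$ is algebraically closed, they are linearly disjoint. So every algebraic relation among these coefficients follows from relations at a single center.

\item The hypotheses on the centers cannot be removed. The points $\theta^{q^i}$, $i\ge1$, are zeros of $\Omega$. We have $\psi(\xi^q)=\Phi(\xi^q)\psi(\xi)^{(1)}$, so the coefficients at $\xi^q$ are polynomials in $\xi$ and the coefficients at $\xi$. If $\xi\in\Fb$, iteration gives an equation $\psi(\xi)=M\psi(\xi)^{(k)}$ over $\Kb$ with $k\ge1$. It has finitely many solutions, so all the Taylor coefficients at $\xi$ are algebraic.

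\item The entire function $\Omega-1$ has infinitely many zeros with $|\xi|>1$. They are regular, and they are transcendental by the theorem with $I=\emptyset$ and $n=0$. They are pairwise inequivalent: if $\xi$ and $\xi'=\xi^{q^k}$ are zeros with $k\ge1$, then $\prod_{i=1}^k(\xi'-\theta^{q^i})=1$, and $\xi'$ would be algebraic. The theorem now shows that these zeros are algebraically independent over $\Kb$.

At such a zero, evaluation on $\Kb(t)[\psi]$ has a nonzero kernel. So the Taylor coefficients have transcendence degree at most $d(I,n)-1$ over $\Kb(\xi)$. For these transcendental centers the lower bound of Theorem \ref{ThmMain} is therefore an equality, for every $I$, $n$ and $m$.
\end{enumerate}
\end{Remark}

\end{document}
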